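\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\cod}{\mathrm{cod}}
\newcommand{\GCD}{\mathrm{GCD}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Fit}{\mathbf{F}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hk}{\mathcal{H}_{p,k}}
\newcommand{\Lp}{\mathcal{L}_p}

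\title{Finite groups in which every irreducible character has either degree or codegree of bounded $p$-part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p$ be a prime and $k\geq1$. Suppose that no irreducible character of a finite group $G$ has both its degree and its codegree divisible by $p^{k+1}$. We determine $G/\OO_{p'}(G)$ up to an index with $p$-part at most $p^{ck}$, where $c$ is an absolute constant, and we prove a converse. We deduce bounds for Sylow subgroups, chief factors and derived lengths, and describe the groups with a wide gap in the $p$-parts of their character degrees.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group and $\chi\in\Irr(G)$. The integer
\[
\cod(\chi)=\frac{|G:\ker(\chi)|}{\chi(1)}
\]
is the \emph{codegree} of $\chi$ \cite{qian07}. G. Qian and Y. Zeng \cite{qz} draw attention to the problem of reading the structure of $G$ from the set
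\[
\GCD(G)=\{\gcd(\chi(1),\cod(\chi))\mid \chi\in\Irr(G),\ \chi(1)>1\}.
\]
The extreme cases are understood. For groups in which degrees divide codegrees, globally or at one prime, see \cite{gagola99,qian12}, and see \cite{chen26} for recent related work. The groups in which all degrees are coprime to the corresponding codegrees are found in \cite{liang16}. Qian and Zeng classify the \emph{$\mathcal H_p$-groups}, those for which a given prime $p$ divides no member of $\GCD(G)$.

This paper treats the general case. We call $G$ an \emph{$\Hk$-group} if $p^{k+1}$ divides no member of $\GCD(G)$. Thus $k=0$ gives the $\mathcal H_p$-groups, and every finite group is an $\Hk$-group for some $k$.

Three subclasses have been studied before. The first consists of the groups with no \emph{degree} divisible by $p^{k+1}$. After work including \cite{isaacs71,lntt}, Y. Yang and Qian \cite{yq} settled a conjecture of A. Moret\'o by proving that $\log_p|G:\OO_p(G)|_p$ is then linearly bounded in $k$. The second consists of the groups with no \emph{codegree} divisible by $p^{k+1}$ \cite{ba21,mr}. The third comes from a problem of Qian, who asked for the solvable and the nonsolvable groups in which all members of $\GCD(G)$ are square-free. For the nonsolvable ones, the quotient by the solvable radical is determined in \cite{akmy}. In an $\Hk$-group, different characters may satisfy different alternatives, so the $p$-parts of degrees and of codegrees can both be arbitrarily large. We know of no earlier structure theorem for this class, even for $k=1$.

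Our main theorem shows that the same four families of groups account for this behaviour for every $k$. Let $\Lp$ be the class of groups $L$ of the following types.
\begin{description}
\item[(a)] $p>2$, and $L$ is simple of Lie type in characteristic different from $p$, with nontrivial cyclic Sylow $p$-subgroups.
\item[(b)] $p=2$, and $L$ is $\PSL_2(r)$ or $\SL_2(r)$ with $r\geq5$ odd, $\PSL_3(r)$ with $r\equiv3\pmod4$, or $\PSU_3(r)$ with $r\equiv1\pmod 4$.
\item[(c)] $L\cong\PSL_2(q)$ with $q=p^f\geq4$.
\item[(d)] $L/V\cong\SL_2(q)$ with $q=p^f\geq4$, where $V=\OO_p(L)$ is the \emph{natural module}, that is, $\F_q^2$ regarded as a module over $\F_p$.
\end{description}

\begin{mainthm}\label{A}
There is an absolute constant $c$ with the following property. Let $G$ be a finite $\Hk$-group with $k\geq1$ and $\OO_{p'}(G)=1$. Then one of the following holds with $t=ck$.
\begin{description}
\item[(1)] $G$ has an abelian normal $p$-subgroup $A$ with $|G:A|_p\leq p^t$.
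\item[(2)] $G$ has a normal subgroup $L\in\Lp$ and an abelian normal $p$-subgroup $A\geq\OO_p(L)$ with $|G:LA|_p\leq p^t$. Moreover, the $G$-conjugates of each $\lambda\in\Irr(A/[A,L])$ generate a group of order at most $p^t$.
\end{description}
Conversely, a finite group satisfying {\rm(1)} or {\rm(2)} for an integer $t\geq0$ is an $\mathcal H_{p,2t+2}$-group.
\end{mainthm}

The $\Hk$-property passes to quotients, so Theorem \ref{A} describes $G/\OO_{p'}(G)$ for every $\Hk$-group $G$. For $G$ itself we obtain the following. In the remaining statements $c$ again denotes a suitable absolute constant.

\begin{mainthm}\label{B}
Let $G$ be a finite $\Hk$-group with $k\geq1$, and let $P\in\Syl_p(G)$.
\begin{description}
\item[(1)] $P$ has a normal subgroup of class at most $2$ and index at most $p^{ck}$. In particular, the derived length of $P$ is at most $\log_2k+c$.
\item[(2)] Every chief factor of $G/\OO_p(G)$ of $p$-power order has order at most $p^{ck}$.
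\end{description}
\end{mainthm}

\begin{rmk}
The following comments concern the scope of these theorems.
\begin{itemize}
\item The linear dependence of $t$ on $k$ is optimal, as the extraspecial groups of order $p^{2k+1}$ show. Unitriangular groups show that the derived length of $P$ can grow logarithmically in $k$.
\item In Theorem \ref{B}(1), class $2$ cannot be replaced by class $1$, because of type (d). In Theorem \ref{A}(2), the order of $A$ is unbounded: take the direct product of $L$ with an elementary abelian $p$-group.
\item The hypothesis $\OO_{p'}(G)=1$ is needed in Theorem \ref{A}. Every direct power of $\mathsf S_3$ is an $\mathcal H_{2,1}$-group with no nontrivial normal $2$-subgroup.
\item We do not compute $c$. When $\OO_{p'}(G)=1$, Theorem \ref{A} determines the least admissible $k\geq 1$ up to a constant factor. It does not give an exact list for a fixed $k$, as \cite{qz} does for $k=0$.
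\end{itemize}
\end{rmk}

The proof uses the classification of finite simple groups and the theorem of Yang and Qian. The two main tools for $k=0$ are the height zero theorem and the classification of linear groups in characteristic $p$ with all orbits of $p'$-length \cite{giudici16}, and neither applies when $k>0$. In their place we prove Proposition \ref{simple}, on characters of intermediate defect in simple groups, and Theorem \ref{linear}, on linear groups whose orbit lengths have bounded $p$-part. The idea of passing from codegrees to orbits on a chief factor comes from \cite{qz}.

The groups whose irreducible characters all have $p'$-degree or $p$-defect zero are listed in \cite[Corollary B]{qz}. Here is the corresponding result for an arbitrary gap. It involves degrees only.

\begin{maincor}\label{C}
Let $G$ be a finite group and $k\geq1$. Suppose that each $\chi\in\Irr(G)$ satisfies $\chi(1)_p\leq p^k$ or $\chi(1)_p\geq|G|_p/p^k$. Then $|G:M|_p\leq p^{ck}$ for a subgroup $M$ of one of the following kinds.
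\begin{description}
\item[(1)] $M$ is an abelian normal $p$-subgroup.
\item[(2)] $M$ is a cyclic $p$-subgroup.
\item[(3)] $M$ is normal and isomorphic to $\SL_2(p^f)$ or $\PSL_2(p^f)$ for some $f$.
\end{description}
\end{maincor}

Our last result concerns all primes at once. The case $k=1$ of its first part gives an absolute bound for the derived length in the solvable case of Qian's problem. Its second part is a Taketa-type theorem for $\GCD(G)$.

\begin{maincor}\label{D}
Let $G$ be a nonabelian finite solvable group.
\begin{description}
\item[(1)] If $k\geq1$ and no member of $\GCD(G)$ is divisible by the $(k+1)$-st power of a prime, then $G$ has derived length at most $c\log_2(2k)$.
\item[(2)] If $|\GCD(G)|=n$, then $G$ has Fitting height at most $cn$ and derived length at most $cn^2$.
\end{description}
\end{maincor}

Section 2 contains quoted results and three lemmas. Section 3 deals with simple, almost simple and linear $\Hk$-groups. Section 4 begins by deducing Theorem \ref{B} and the corollaries from Theorem \ref{A}, which is then proved for $p$-solvable and non-$p$-solvable groups in turn.

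\section{Auxiliary results}

All groups are finite, $p$ is a prime, and $k$ is a positive integer. Our character-theoretic notation is that of \cite{isaacs76}. We write $\nu$ for the $p$-adic valuation. For $H\leq G$ and $\chi\in\Irr(G)$ we put
\[
\nu(G)=\nu(|G|),\qquad \nu(G:H)=\nu(|G:H|),\qquad \nu(\chi)=\nu(\chi(1)),\qquad d(\chi)=\nu(G)-\nu(\chi).
\]
Thus $d(\chi)$ is the defect of $\chi$. The stabilizer of a vector or character $x$ is $G_x$. Every constant implied by $O(\cdot)$ is absolute, and in particular independent of $p$.

\begin{thm}\label{quoted}
The following statements hold.
\begin{description}
\item[(1)] {\rm\cite[Theorem A]{yq}} There is a positive integer $c_1$, independent of $p$, such that every group $G$ has some $\chi\in\Irr(G)$ with $\nu(G:\OO_p(G))\leq c_1\nu(\chi)$.
\item[(2)] {\rm\cite{hm}} A $p$-solvable group $H$ acting faithfully and completely reducibly on an $\F_p$-space $U$ has a base of size at most $3$. Hence $|H|\leq|U|^3$.
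\item[(3)] {\rm\cite{zenkov}} If $P\in\Syl_p(G)$, then $P\cap P^x\cap P^y=\OO_p(G)$ for some $x,y\in G$.
\item[(4)] {\rm\cite{seress}} A primitive permutation group of degree $n>32$ not containing $\mathsf A_n$ has a regular orbit on subsets.
\end{description}
\end{thm}

\begin{lem}\label{coprime}
Let $N$ be a normal $p'$-subgroup of $G$.
\begin{description}
\item[(1)] If $\theta\in\Irr(N)$, then $\nu(\chi)=\nu(G:G_\theta)$ for some $\chi\in\Irr(G|\theta)$. If $G/N$ is an abelian $p$-group, this holds for all $\chi\in\Irr(G|\theta)$.
\item[(2)] Let $A$ be an abelian $p$-group acting faithfully on $N$, with $\nu(A)>c_1k$. Then there is $\theta\in\Irr(N)$ such that $\nu(A:A_\theta)>k$ and $A/A_\theta$ has a cyclic subgroup of index at most $p^{c_1k}$.
\end{description}
\end{lem}

\begin{proof}
(1) Extend $\theta$ to $NP$, where $P\in\Syl_p(G_\theta)$, and induce to $G$. The resulting degree has valuation $\nu(G:G_\theta)$, and $|G:G_\theta|$ divides the degree of every constituent. This proves the first assertion. The second follows from Gallagher's theorem and the Clifford correspondence.

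(2) By coprime action, $N$ is generated by the subgroups $\CC_N(D)$ with $A/D$ cyclic. So there are subgroups $D_1,D_2,\dots$ with trivial intersection such that $A/D_i$ is cyclic and $D_i=\CC_A(\CC_N(D_i))$. Take $s$ minimal such that $D=D_1\cap\dots\cap D_s$ satisfies $\nu(A:D)>c_1k$. Then $(D_1\cap\dots\cap D_{s-1})/D$ is cyclic of index at most $p^{c_1k}$ in $A/D$. Moreover, $A/D$ acts faithfully on $\CC_N(D)$. By (1) and Theorem \ref{quoted}(1), it has an orbit of length greater than $p^k$ on $\Irr(\CC_N(D))$. The Glauberman correspondence for $D$ commutes with $A$, and carries this orbit to an orbit of $D$-invariant characters of $N$.
\end{proof}

Counting fixed vectors of $p$-elements is a familiar method for linear groups with orbits of $p'$-length (see \cite{casolo,qz}). The next lemma uses an approximate count.

\begin{lem}\label{sl2}
Let $t\geq1$ and $Y=\SL_2(q)$, where $q=p^f$ and $f>3t+3$. Let $Y$ act on a finite abelian $p$-group $U\neq0$ with $\CC_U(Y)=0$. If $\nu(Y:Y_u)\leq t$ for all $u\in U$, then $U$ is the natural module.
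\end{lem}

\begin{proof}
Let $W$ be a nontrivial irreducible $\F_p[Y]$-module. Over $\overline{\F}_p$, it is the sum of the distinct Frobenius twists of an irreducible module $M$, say $f/m$ in number. By Steinberg's tensor product theorem, $M$ is a tensor product of $f$ twisted symmetric powers of the standard module, each of dimension at most $p$. The sequence of factors has period $f/m$, so
\begin{equation}\label{dim}
\dim W=a^mf/m\geq2f\quad\text{for some integer }a\geq2.
\end{equation}
A $p$-element $x\neq1$ acts on each tensor factor as a single Jordan block. It follows that $|\CC_W(x)|\leq|W|^{1/2}$.

Let $U_0\leq U$ be a submodule with no trivial composition factor. Then $|\CC_{U_0}(x)|\leq|U_0|^{1/2}$ for each of the $q^2-1$ nontrivial $p$-elements $x$. Counting pairs $(u,x)$ with $u^x=u$ gives $|U_0|(p^{f-t}-1)\leq q^2|U_0|^{1/2}$. Hence
\begin{equation}\label{count}
\nu(U_0)\leq2f+2t+2<8f/3.
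\end{equation}
For a minimal submodule $U_1$, this forces $a=2$ and $m\leq2$ in \eqref{dim}. If $m=2$, then $U_1$ is the module of Hermitian $2\times2$ matrices over $\F_q$. The identity matrix has stabilizer $\mathrm{SU}_2(\sqrt q)$, whose index has valuation $f/2>t$. So $m=1$ and $U_1$ is natural.

Suppose that $U_1<U$, and let $U_2/U_1$ be a minimal submodule of $U/U_1$. It is trivial by \eqref{dim} and \eqref{count}. Thus $Y$ acts, without a fixed point, on a nonzero coset of $U_1$ in $U_2$. Each point stabilizer is a proper subgroup whose order has valuation at least $f-t>\max\{f/2,4\}$. By Dickson's theorem \cite[II.8.27]{huppert}, it lies in a Borel subgroup. So $q+1$ divides every orbit length on a set of size $q^2$, which is impossible.
\end{proof}

\begin{lem}\label{Lp}
Let $L\in\Lp$ be normal in $G$, and let $A\geq\OO_p(L)$ be an abelian normal $p$-subgroup of $G$.
\begin{description}
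\item[(1)] $[A,L]=1$ in types {\rm(a)--(c)}, and $[A,L]=V$ in type {\rm(d)}. Each $\theta\in\Irr(L/[A,L])$ satisfies $\nu(\theta)\leq2$ or $d(\theta)\leq2$.
\item[(2)] In type {\rm(d)}, $(AP)'=[V,P]\leq\ZZ(AP)$ for $P\in\Syl_p(L)$.
\end{description}
\end{lem}

\begin{proof}
(1) We have $[A,L]\leq\OO_p(L)$, and $L$ is perfect. The first assertion follows, using the three subgroups lemma for $\SL_2(r)$. In type (a), every $\theta$ has $\nu(\theta)=0$ or $d(\theta)=0$ by \cite[Corollary 2]{blau}. For the other types, the assertion is read from the character degrees of $\SL_2$, $\PSL_3$ and $\PSU_3$; see \cite{sf} for the last two.

(2) Suppose that $p$ is odd, and let $z\in L$ be an involution. The Frattini argument for $V\langle z\rangle\unlhd AL$ gives $AL=V\rtimes\CC_{AL}(z)$. So $AP$ splits over $V$ with abelian complement, and $(AP)'=[V,P]$.

Suppose that $p=2$. For $x\in P\setminus V$ we have $x^2\in\CC_V(x)=[V,P]$, so $P/[V,P]$ is elementary abelian. For $a\in A$, the identity $1=[a,x^2]=[a,x][a,x]^x$ gives $[a,x]\in\CC_V(x)$. Again $(AP)'=[V,P]$. In both cases $A$ and $P$ centralize $[V,P]$.
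\end{proof}

We also record two facts about a nonabelian simple group $S$ of order divisible by $p$. First, $\nu(\Out(S))=O(\nu(S))$. Indeed, by the order formulas, the group of outer diagonal automorphisms and the group of field automorphisms each have order of valuation at most $\nu(S)+1$. Hence, for such groups $S_1,\dots,S_m$,
\begin{equation}\label{aut}
\nu(\Aut(S_1\times\dots\times S_m))=O\bigl(\nu(S_1)+\dots+\nu(S_m)\bigr).
\end{equation}
Second, let $S$ be of Lie type over $\F_q$, not a Suzuki or Ree group, let $p\nmid 2q$, and let $j$ be the order of $q$ modulo $p$. Then the $p$-rank of $S$ is at most the multiplicity of the cyclotomic polynomial $\Phi_j$ in the order polynomial of $S$ \cite[Theorem 4.10.3]{gls}. In particular, multiplicity one gives cyclic Sylow $p$-subgroups.

\section{Basic results on $\Hk$-groups}

The first lemma is a variant of \cite[Lemma 2.1]{liang16}. Its second part will be used without comment.

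\begin{lem}\label{basic}
Let $G$ be an $\Hk$-group.
\begin{description}
\item[(1)] Let $N\unlhd G$ and $\theta\in\Irr(N)$, and let $K$ be the core of $\ker(\theta)$ in $G$. If $\nu(N:K)-\nu(\theta)>k$, then $\nu(\chi)\leq k$ for all $\chi\in\Irr(G|\theta)$, and so $\nu(G:G_\theta)\leq k$. This applies when $N$ is an abelian $p$-group and the conjugates of $\theta$ generate a group of order greater than $p^k$.
\item[(2)] Quotients and subnormal subgroups of $G$ are $\Hk$-groups.
\item[(3)] $\OO_p(G)$ has a characteristic abelian subgroup of index at most $p^{8k}$ which contains $\ZZ(\OO_p(G))$.
\end{description}
\end{lem}

\begin{proof}
For $\chi\in\Irr(G|\theta)$ we have $N\cap\ker(\chi)=K$, and $\chi(1)/\theta(1)$ divides $|G:N\ker(\chi)|$. So $|N:K|/\theta(1)$ divides $\cod(\chi)$. This gives (1) and (2). Each $\psi\in\Irr(\OO_p(G))$ has $\psi(1)\leq\cod(\psi)$, so $\psi(1)\leq p^k$. By \cite[Theorem 12.26]{isaacs76}, $\OO_p(G)$ has an abelian subgroup of index at most $p^{4k}$. Now (3) follows from the Chermak--Delgado theorem \cite[Theorem 1.41]{isaacs08}.
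\end{proof}

\begin{prop}\label{simple}
If $S$ is a nonabelian simple $\Hk$-group, then $\nu(S)=O(k)$ or $S\in\Lp$.
\end{prop}

\begin{proof}
Nontrivial irreducible characters of $S$ are faithful. So if $S\unlhd\tilde S$ and $z=\nu(\tilde S:S)$, then
\begin{equation}\label{gap}
\min\{\nu(\chi),d(\chi)\}\leq k+z\quad\text{for all }\chi\in\Irr(\tilde S).
\end{equation}
We may assume that $\nu(S)$ exceeds any given absolute constant. Then $S$ is alternating or of Lie type.

\medskip
\emph{Step 1. Alternating groups.}
Let $S=\mathsf A_n$ and $\tilde S=\mathsf S_n$. As $\nu(S)\leq2n/p$, the number $n/p$ is large. There is a $p$-core of size $m\equiv n\pmod p$ with $n/3\leq m\leq2n/3$. For $p\geq5$, this holds because $p$-cores of all sizes exist \cite{go}. For $p=2$, use the cores of size $j(j+1)/2$. For $p=3$, use the cores $(2j,\dots,4,2)$ and $(2j-1,\dots,3,1)$, of sizes $j(j+1)$ and $j^2$. A height zero character $\chi$ in the corresponding block has $d(\chi)=\nu((n-m)!)$ and $\nu(\chi)\geq\nu(m!)$. Both numbers are at least $n/(3p)-1$, so $\nu(S)=O(k)$.

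\medskip
From now on, $S$ is of Lie type in characteristic $\ell$, and $\tilde S$ is the corresponding group of adjoint type. Let $q$ be the absolute value of the eigenvalues of the Steinberg endomorphism on the character lattice; it is irrational for Suzuki and Ree groups. If $C$ is the centralizer of a semisimple element of the dual group, then $\tilde S$ has an irreducible character of degree $|\tilde S|_{\ell'}|C|_\ell/|C|_{\ell'}$ \cite[Section 8.4]{carter}. Whether or not $p=\ell$, we obtain
\begin{equation}\label{cent}
\min\{\nu(C),\nu(\tilde S)-\nu(C)\}\leq k+z.
\end{equation}

\emph{Step 2. Classical groups of large rank.}
Fix a sufficiently large absolute constant $w_0$. Suppose that $S$ has type $A_{n-1}$, ${}^2A_{n-1}$, $B_n$, $C_n$, $D_n$ or ${}^2D_n$, with $n\geq w_0^2$. Put $\epsilon=-1$ in the unitary case and $\epsilon=1$ otherwise. Put $x=\epsilon q$ in the linear and unitary cases and $x=q^2$ otherwise. For the three successive pairs of types, the order $o(n)$ of $\tilde S$ is
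\[
\frac{q^{n(n-1)/2}}{q-\epsilon}\prod_{i\leq n}|x^i-1|,\qquad
q^{n^2}\prod_{i\leq n}(x^i-1),\qquad
q^{n(n-1)}(q^n\mp1)\prod_{i<n}(x^i-1).
\]
Let $m$ be odd with $5\leq m\leq n-5$. In a Levi factor $\SL_m(q)$ (respectively $\mathrm{SU}_m(q)$) of the dual group, take an element whose order is a primitive prime divisor of $q^m-1$ (respectively $q^{2m}-1$). Its eigenvalues other than $1$ on the standard module are distinct, so its centralizer $C$ has order
\[
|C|=(q^m-\epsilon)\,o(n-m).
\]
If $p=\ell$, choose $|m-n/2|\leq2$. Then $z=0$ and $\nu(S)/5\leq\nu(C)\leq\nu(S)/2$, so \eqref{cent} gives $\nu(S)\leq5k$.

Let $p\neq\ell$. Let $e$ be the order of $x$ modulo $p$, or modulo $4$ if $p=2$. Put $a=\nu(x^e-1)$ and $w=\lfloor n/e\rfloor$. If $e\mid i$, then $\nu(x^i-1)=a+\nu(i/e)$. If $e\nmid i$, this valuation is $0$ for odd $p$ and $1$ for $p=2$. Hence $\nu(S)=O(wa)$ and $z\leq a$.

If $w\geq w_0$, choose $m$ prime to $2p$ with $|m-n/2|\leq2$. Then $\nu(q^m-\epsilon)\leq a$. Counting multiples of $e$ below and above $n-m$ shows that both terms of the minimum in \eqref{cent} are at least $(w/2-O(1))a$. Thus $wa=O(k)$.

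If $w<w_0$, then $p>e>w_0>w$. So $z=0$ and $\nu(S)=w'a$, where $w'\leq w$ is the multiplicity discussed at the end of Section 2. If $w'=1$, then $S$ has type (a). Otherwise $n\geq2e$, and we choose $j\in\{1,2,3,4\}$ such that $m=n-e-j$ is odd and not divisible by $e$. Then $\nu(C)=a$ and $\nu(\tilde S)\geq2a$. Hence $a\leq k$ and $\nu(S)\leq w_0k$.

\medskip
\emph{Step 3. Groups of bounded rank.}
In the remaining cases, $z=O(1)$ and $q$ is large. Write
\[
|\tilde S|=q^N\prod_\zeta(q-\zeta)^{w(\zeta)},
\]
where $\zeta$ runs over the roots of unity which are zeros of the order polynomial.

Let $p=\ell$. If $S$ has Lie type $A_1$, it is of type (c). Otherwise there is a unipotent character other than the trivial and Steinberg characters. Up to a bounded factor, the $p$-part of its degree is $q^j$ for an integer $0<j<N$ \cite[Sections 13.8 and 13.9]{carter}. By \eqref{gap}, $\log_pq=O(k)$, and we are done.

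Let $p\neq\ell$, and extend $\nu$ to $\overline{\mathbb Q}$. Distinct roots of unity satisfy $\nu(\zeta-\zeta')\leq1$. As $\nu(S)$ is large, there is a unique root of unity $\zeta$ with $a:=\nu(q-\zeta)>1$, and
\[
\nu(S)=w(\zeta)a+O(1).
\]
Let $W$ be the Weyl group of the dual group and $\phi$ the twisting automorphism, acting on the reflection representation. The maximal tori $T_y$, for $y\in W\phi$, have orders $|\det(q-y)|$. Hence $\nu(T_y)=m(y)a+O(1)$, where $m(y)$ is the dimension of the $\zeta$-eigenspace of $y$.

The maximum of $m(y)$ is $w(\zeta)$ \cite[Theorem 6.2]{springer}. The minimum is $0$. Indeed, $W$ fixes no nonzero vector in any positive exterior power of the reflection representation, so
\[
\sum_{y\in W\phi}\det(1-\zeta^{-1}y)=|W|\neq0.
\]
Multiplying $y$ by a reflection changes $m(y)$ by at most $1$, so $m(y)=1$ for some $y$. Since $q$ is large, $T_y$ contains a regular element, and we may take $C=T_y$ in \eqref{cent}. If $w(\zeta)\geq2$, this gives $a\leq k+O(1)$ and $\nu(S)=O(k)$.

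Finally, let $w(\zeta)=1$. Suppose that $p$ is odd. If $q$ is an integer, then $a>1$ forces the order of $\zeta$ to equal the order of $q$ modulo $p$, and $S$ has type (a). The groups ${}^2B_2$ and ${}^2G_2$ have cyclic Sylow $p$-subgroups. For ${}^2F_4$, we have $p>3$ and $p$ divides $\Phi_{12}(q)\Phi_{24}(q)$, so a Sylow $p$-subgroup lies in a cyclic maximal torus. These groups also have type (a).

Suppose that $p=2$. The groups ${}^2G_2$ have $\nu(S)=3$, so $q$ is an odd integer. As $\nu(\Phi_j(q))\leq1$ for $j>2$, we have $\zeta=\pm1$. Now $w(1)=1$ only in types $A_1$ and ${}^2A_2$, and $w(-1)=1$ only in types $A_1$ and $A_2$. So $S$ has type (b).
\end{proof}

\begin{lem}\label{product}
Let $S_1\times\dots\times S_m$ be an $\Hk$-group, where the $S_i$ are nonabelian simple and $\nu(S_1)\geq\dots\geq\nu(S_m)\geq1$. Then $\sum_{i\geq2}\nu(S_i)\leq2c_1k$.
\end{lem}

\begin{proof}
For odd $i$, choose $\theta_i\in\Irr(S_i)$ with $c_1\nu(\theta_i)\geq\nu(S_i)$. For even $i$, choose a nontrivial $\theta_i$ of $p'$-degree; one exists because the squares of the degrees sum to $|S_i|$. The product $\theta$ of the $\theta_i$ is faithful. With $s=\sum_{i\text{ even}}\nu(S_i)$, we have $\nu(\theta)\geq s/c_1$ and $d(\theta)\geq s$. So $s\leq c_1k$, and $\sum_{i\geq2}\nu(S_i)\leq2s$.
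\end{proof}

\begin{lem}\label{almost}
Let $X$ be an almost simple $\Hk$-group whose socle $S$ has order divisible by $p$. Then $\nu(X:S)=O(k)$.
\end{lem}

\begin{proof}
Put $j=\nu(X:S)$. By \eqref{aut} and Proposition \ref{simple}, we may assume that $j\geq2$, that $\nu(S)/k$ is large, and that $S\in\Lp$.

In type (c), the Steinberg character extends to some $\chi\in\Irr(X)$ \cite{schmid}. It is faithful, with $\nu(\chi)=\nu(S)>k$ and $d(\chi)=j$. So $j\leq k$.

In type (a), the Sylow $p$-subgroups of $S$ are cyclic. Hence $p$ does not divide the order of the outer diagonal group, and $S$ is not of type $D_4$ or ${}^3D_4$ if $p=3$. After conjugation in $\Aut(S)$, the group $X$ therefore contains a field automorphism $\sigma$ of order $p^j$. Put $\tau=\sigma^p$ and $Y=S\langle\tau\rangle$. By \cite[Proposition 4.9.1]{gls}, $\CC_S(\tau)$ has a normal subgroup of $p'$-index of the same Lie type as $S$, over a subfield with at least $2^p$ elements. This subgroup is simple, so it has a character of $p$-defect zero \cite{michler}.

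Thus $\mathbf N_Y(\langle\tau\rangle)=\CC_S(\tau)\times\langle\tau\rangle$ has a block with defect group $\langle\tau\rangle$. By Brauer's first main theorem, so does $Y$. A height zero character $\psi$ of this block has $\nu(\psi)=\nu(S)$. It lies over defect zero characters of $S$, as $\langle\tau\rangle\cap S=1$. So some constituent $\chi$ of $\psi^X$ satisfies $\nu(S)\leq\nu(\chi)\leq\nu(S)+1$. Since $\chi$ is faithful, $j-1\leq k$.

In type (b), the assumption $j\geq2$ forces $r$ to be a square, so $S$ is $\PSL_2(r)$ or $\PSU_3(r)$ with $r\equiv1\pmod4$. Let $\mu$ be a faithful linear character of the cyclic maximal torus $T$ of a Borel subgroup. It gives an irreducible principal series character $\theta$ of degree $r+1$ or $r^3+1$, so $d(\theta)=\nu(S)-1>k$. Diagonal automorphisms fix $\theta$. The group of field automorphisms acts faithfully on $T$, and its members fixing $\theta$ permute the two Weyl conjugates of $\mu$. So at most two of them fix $\theta$, and $\nu(\Out(S)_\theta)\leq2$. By Lemma \ref{basic}(1), $j-2\leq\nu(X:X_\theta)\leq k$.
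\end{proof}

We close the section with the orbit theorem. The decomposition of a primitive linear group used in its proof is standard; see \cite{mw} for the solvable case.

\begin{thm}\label{linear}
Let $t\geq1$, let $H$ be an $\mathcal H_{p,t}$-group, and let $U$ be a faithful irreducible $\F_p[H]$-module. Assume that
\begin{description}
\item[(i)] $\nu(H:H_u)\leq t$ for all $u\in U$;
\item[(ii)] $\nu(M)\leq t$ for every $M\unlhd H$ which is reducible on $U$.
\end{description}
Then either $\nu(H)=O(t)$, or $H$ has a normal subgroup $\SL_2(q)$, with $q=p^f\geq4$, for which $U$ is the natural module.
\end{thm}

\begin{proof}
Suppose first that $U$ is imprimitive. Write $U=U_1\oplus\dots\oplus U_n$ with $n\geq2$, where $H$ permutes the summands primitively, with kernel $M$. By (ii), $\nu(M)\leq t$. If $n\leq32$, then $\nu(H:M)=O(1)$. If $n>32$ and $H/M\geq\mathsf A_n$, then $\nu(H:M)=O(t)$ by Proposition \ref{simple}. Otherwise, Theorem \ref{quoted}(4) gives a vector $u$ whose support has trivial stabilizer in $H/M$. Then $H_u\leq M$, and $\nu(H:M)\leq t$ by (i).

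So we may assume that every normal subgroup acts homogeneously on $U$. Let $Z$ be a maximal abelian normal subgroup. It is a cyclic $p'$-group spanning a subfield $\F$ of $\mathrm{End}(U)$. Put
\[
H_0=\CC_H(Z),\qquad d=\dim_\F U,\qquad b=\log_2|H_0:Z|.
\]
Then $H$ acts $\F$-semilinearly, and $H/H_0$ embeds in $\mathrm{Gal}(\F/\F_p)$.

\medskip
\emph{Claim 1.} We may assume that $b=O(d^{1/3})$.

Choose $E_1,E_2,\dots$ successively, with $E_i\unlhd H$ minimal subject to $Z<E_i\leq\CC_{H_0}(E_1\cdots E_{i-1})$. Maximality of $Z$ gives $\ZZ(E_i)=Z$, and the process ends with $\CC_{H_0}(E_1\cdots E_s)=Z$. An absolutely irreducible constituent of $U$ for $E_1\cdots E_s$ is faithful. It is a tensor product of faithful irreducible $E_i$-modules, of dimensions $d_i\geq2$ say. So $d_1\cdots d_s\leq d$ and $s\leq\log_2d$. It suffices to show, for each $i$, that the theorem holds or that
\begin{equation}\label{Ei}
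\log_2|H_0:\CC_{H_0}(E_i)|=O(d_i^{1/4}).
\end{equation}

If $E_i/Z$ is abelian, then $E_i$ is a $p'$-group of class $2$ and $|E_i:Z|=d_i^2$. The index in \eqref{Ei} is at most $|\Aut(E_i/Z)|\,|\mathrm{Hom}(E_i/Z,Z)|$, whose logarithm is $O(\log^2d_i)$.

Otherwise $E_i/Z\cong X^m$ with $X$ nonabelian simple. Put $Y=E_i'$. Then $E_i=ZY$, and $H/\CC_H(Y)$ embeds in $\Aut(X)\wr\mathsf S_m$. Also $d_i\geq\delta^m$, where $\delta$ is the least degree of a nontrivial projective representation of $X$ in characteristic $p$. If $X$ is neither alternating nor of Lie type in characteristic $p$, the Landazuri--Seitz bounds \cite{ls} give $\log|\Aut(X)|=O(\log^2\delta)$. This implies \eqref{Ei}.

In the remaining cases, note that $\CC_H(Y)$ is reducible on $U$, by the theorems of Schur and Wedderburn. So (ii) gives
\[
\nu(H)\leq t+\nu(\Aut(X)\wr\mathsf S_m).
\]
If $p\nmid|X|$, then $X=\mathsf A_n$ with $n<p$, and $\nu(H)\leq t+m$. We may then assume that $m\geq16$. As $n=O(\delta)$, the left side of \eqref{Ei} is $O(m^2\delta^2)=O(\delta^{m/4})$, as required.

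If $p$ divides $|X|$, we apply \eqref{aut}, Lemma \ref{product} and Proposition \ref{simple}. They give $\nu(H)=O(t)$ unless $m=1$ and $X\cong\PSL_2(p^f)$ with $f>3t+3$. In that case $Y$ is a quotient of $\SL_2(p^f)$, and Lemma \ref{sl2} gives the second conclusion of the theorem. This proves Claim 1.

\medskip
\emph{Claim 2.} $\nu(H_0)=O(t)$.

If $d<b^2$, then $d$ and $b$ are bounded by Claim 1. So assume that $d\geq b^2>0$. Let $x\neq1$ be a $p$-element of $H_0$. Modulo $Z$, its normal closure in $H$ is generated by at most $b$ conjugates of $x$. As $Z$ is a central $p'$-subgroup of $H_0$, these conjugates generate the normal closure itself. That subgroup fixes no nonzero vector, so $\CC_U(x)$ has $\F$-codimension at least $d/b\geq b$.

Each coset of $Z$ in $H_0$ contains at most one $p$-element, so there are fewer than $2^b$ such $x$. Their fixed spaces therefore do not cover $U$. Some vector has a stabilizer of $p'$-order in $H_0$, and (i) gives $\nu(H_0)\leq t$.

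\medskip
\emph{Claim 3.} $n:=\nu(H:H_0)=O(t)$.

Assume that $n\geq t+2$. Let $\sigma\in H/H_0$ have order $p^n$, and write $|\F|=q_0^{p^n}$. By (i), each vector is fixed by an element of the coset $\sigma^{p^t}$. The fixed vectors of such an element form a space of dimension at most $d$ over the field of order $q_0^{p^t}$. Hence
\begin{equation}\label{cover}
q_0^{p^nd}\leq2^b\,|Z|\,q_0^{p^td}.
\end{equation}
If $d\geq2$, then $b\geq p^n(d-1)-p^td\geq dp^n/4$, and $n=O(1)$ by Claim 1.

Let $d=1$. Then $H_0=Z$, and \eqref{cover} gives $|\F^\times:Z|\leq q_0^{p^t}-1$. So $Z$ has more than $q_0^{p^t}$ elements in the subfield of order $q_0^{p^{t+1}}$. One of them has a $\langle\sigma\rangle$-orbit of length $p^{t+1}$, and so does a character of the cyclic group $Z$ of the same order. By Lemma \ref{coprime}(1), some $\chi\in\Irr(H)$ has $\nu(\chi)=t+1$.

Let $\alpha$ be a linear character of $H/H_0$ of order $p^n$. Both $\chi$ and $\alpha\chi$ have codegree of valuation at most $t$, so both kernels have index of valuation at most $2t+1$. Their intersection lies in $\ker(\alpha)$. Therefore $n\leq4t+2$.
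\end{proof}

\section{Main results}

The proof of Theorem \ref{A} occupies Subsections 4.1 and 4.2. We first derive the other statements of the introduction from it.

\begin{proof}[Proof of Theorem \ref{B}]
(1) We may assume that $\OO_{p'}(G)=1$. In case (1) of Theorem \ref{A}, take $A$. In case (2), put $P_0=P\cap L$. For types (a), (c) and (d), take $AP_0$, which has class at most $2$ by Lemma \ref{Lp}. For type (b), $P_0$ is dihedral, semidihedral or generalized quaternion. It has a characteristic cyclic subgroup $C$ of index at most $4$, and we take $AC$. The bound on the derived length follows because a group of order $p^n>1$ has derived length at most $\log_2n+1$.

(2) We may assume that $\OO_p(G)=1$. Put $N=\OO_{p'}(G)$ and apply Theorem \ref{A} to $G/N$. Write the preimage of the abelian normal subgroup as $N\rtimes A$. Then $A$ acts faithfully on $N$, and the abelian $p$-chief factors above $NA$ have order $p^{O(k)}$.

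Call a chief factor \emph{large} if its order is $p^r$ with $r>(c_1+1)k+1$. Suppose that there is one between $N$ and $NA$. Choose $M\unlhd G$ minimal such that $N<M\leq NA$ and $M/N$ involves a large chief factor. Then $M/N$ has a unique maximal $G$-invariant subgroup $M_0/N$, and $M/M_0$ is large, of order $p^r$ say.

Put $B=A\cap M$, and take $\theta\in\Irr(N)$ as in Lemma \ref{coprime}(2) for $B$. Let $\psi\in\Irr(M|\theta)$, so that $\nu(\psi)=\nu(B:B_\theta)>k$. The core $K$ of $\ker(\psi)$ in $G$ lies in $NB_\theta<M$, and hence in $M_0$. Since $M/M_0B_\theta$ is an elementary abelian quotient of $B/B_\theta$, its order is at most $p^{c_1k+1}$. Therefore
\[
\nu(M:K)-\nu(\psi)\geq\nu(M_0B_\theta:M_0)\geq r-c_1k-1>k.
\]
This contradicts Lemma \ref{basic}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The hypothesis passes to normal subgroups and quotients, and implies that $G$ is an $\Hk$-group. If $\nu(\chi)\leq k$ for all $\chi$, then (1) follows from Theorem \ref{quoted}(1) and Lemma \ref{basic}(3). Otherwise $G$, and hence $\OO_p(G)$, has a character of defect at most $k$. So $\nu(\OO_p(G))\leq2k$. Put $N=\OO_{p'}(G)$, apply Theorem \ref{A} to $G/N$, and again write the preimage of the abelian normal subgroup as $N\rtimes A$. Then $\nu(\CC_A(N))\leq2k$.

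Suppose that $\nu(G:NA)=O(k)$. If $\nu(A)\leq(c_1+2)k$, take $M=1$. Otherwise apply Lemma \ref{coprime}(2) to $A/\CC_A(N)$. A character $\psi$ of $NA$ over the resulting $\theta$ has $\nu(\psi)>k$, so $\nu(A_\theta)=d(\psi)\leq k$. Thus $A$ has a cyclic subgroup of index at most $p^{(c_1+1)k}$, and (2) holds.

We may now assume that Theorem \ref{A}(2) holds and that $\nu(S)/k$ is large, where $S=L/\OO_p(L)$. Then $S$ has a character $\psi$ with $\nu(\psi)>k$. Inflating it to $LA$ shows that $\nu(A)\leq k$. This excludes type (d), and gives (2) for types (a) and (b).

For type (c), let $K$ be the preimage of $L$ in $G$, and let $P\in\Syl_p(K)$. Suppose that the elementary abelian group $P$ acts faithfully on $N$. By Lemma \ref{coprime}(2), some $\theta\in\Irr(N)$ has $k<\nu(P:P_\theta)\leq c_1k+1$. Distinct Sylow $p$-subgroups of $K/N$ meet trivially and $P_\theta\neq1$, so $P_\theta\in\Syl_p(K_\theta)$. Now Lemma \ref{coprime}(1) gives $\chi\in\Irr(K)$ with $\nu(\chi)>k$ and $d(\chi)>k$, a contradiction. Hence $K=N\CC_K(N)$. Then $M=\CC_K(N)'$ is a perfect central extension of $L$ by a $p'$-group, and (3) holds.
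\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
We use the fact that an irreducible solvable linear group of degree $r$ has derived length $O(\log2r)$ \cite[Section 3]{mw}.

(1) By Theorem \ref{B}(2), all chief factors of $G/\Fit(G)$ have rank $O(k)$. Their common centralizer is $\Fit_2(G)$, so $G/\Fit_2(G)$ has derived length $O(\log2k)$. The same holds for $\Fit(G)$ and $\Fit_2(G)/\Fit(G)$ by Theorem \ref{B}(1).

(2) Let $h$ be the Fitting height of $G$. Let $G_h$ be a smallest quotient of $G$ of Fitting height $h$. Recursively, let $G_{i-1}$ be a smallest quotient of $G_i/\Fit(G_i)$ of Fitting height $i-1$. Then $V_i=\Fit(G_i)$ is a self-centralizing minimal normal subgroup, of rank $r_i$ say. By Theorem \ref{quoted}(2),
\[
|V_i|\geq|G_i|^{1/4}\qquad\text{and}\qquad|G_{i-1}|\leq|G_i|^{3/4}.
\]
So, with $p$ the prime dividing $|V_i|$, we have $r_i\geq\frac14(4/3)^j\nu(G_{i-j})$ for $j<i$. Also $i-1=O(\log2r_i)$. Hence there is an absolute $j$ such that
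\[
r_i>c\max\{1,\nu(G_{i-j})\}\quad\text{whenever }j<i<h,
\]
where $c$ is the constant of Theorem \ref{B}. As $V_i$ is a chief factor of $G_{i+1}/\Fit(G_{i+1})$, that theorem provides a member of $\GCD(G_{i+1})$ not dividing $|G_{i-j}|$. Thus $\GCD(G_{i-j})\subsetneq\GCD(G_{i+1})$, and $h=O(n)$.

It remains to show that each Fitting factor has derived length at most $n+1$. Passing to quotients, it suffices to treat $Q=\OO_p(G)$. We use Taketa's argument. Let $P\in\Syl_p(G)$. For $i\geq1$ with $Q^{(i)}\neq1$, choose $\psi_i\in\Irr(P)$ of least degree $m_i$ such that $Q^{(i)}\not\leq\ker(\psi_i)$. Then $m_i>1$. An irreducible character of $P$ of degree at most $m_i$ is induced from a linear character of some $T\leq P$. All constituents of $(1_T)^P$ have degree less than $m_i$, so $Q^{(i)}\leq T$. Hence that character is trivial on $Q^{(i+1)}$, and $m_i<m_{i+1}$.

Take a constituent $\chi$ of $\psi_i^G$ with $\chi(1)_p\leq m_i$. Every constituent of $\chi_P$ is nontrivial on $Q^{(i)}$, so $\chi(1)_p=m_i$. Also $m_i^2\leq|P:P\cap\ker(\chi)|$, so $m_i$ divides $\cod(\chi)$. Thus the $m_i$ are the $p$-parts of distinct members of $\GCD(G)$, as required.
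\end{proof}

\subsection{$p$-solvable $\Hk$-groups}

\begin{thm}\label{psol}
If $G$ is a $p$-solvable $\Hk$-group with $\OO_{p'}(G)=1$, then $\nu(G:\OO_p(G))=O(k)$.
\end{thm}

\begin{proof}
The group $\Phi(G)$ is a $p$-group, and $\OO_{p'}(G/\Phi(G))=1$ \cite[VI, Section 6]{huppert}. So we may assume that $\Phi(G)=1$. Then $G=V\rtimes H$, where $V=\OO_p(G)$ is a faithful completely reducible $\F_p[H]$-module and $\OO_p(H)=1$. We must bound $\nu(H)$.

Choose irreducible submodules $W_1,\dots,W_s$ of $\Irr(V)$, one of each isomorphism type, in order of nonincreasing dimension. Their sum is faithful. If it has dimension at most $k$, then $\nu(H)\leq3k$ by Theorem \ref{quoted}(2). Otherwise take $j$ minimal such that $U=W_1\oplus\dots\oplus W_j$ has dimension greater than $k$. This module is cyclic.

Let $u$ be any generator of $U$. The character $u$ extends to $VH_u$. By Lemma \ref{basic}(1) and Gallagher's theorem,
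\begin{equation}\label{stab}
\nu(H:H_u)+\nu(\psi)\leq k\quad\text{for all }\psi\in\Irr(H_u).
\end{equation}
Put $D_u=\OO_p(H_u)$ and $t=(c_1+1)k$. Theorem \ref{quoted}(1) gives $\nu(H:D_u)\leq t$. Hence
\begin{equation}\label{Du}
\nu(M:M\cap D_u)\leq t\quad\text{for all }M\unlhd H.
\end{equation}
For $K=\CC_H(U)$ we have $K\cap D_u\leq\OO_p(K)=1$, so $\nu(K)\leq t$. If $j>1$, then $\dim U\leq2k$, and $\nu(H:K)\leq6k$ by Theorem \ref{quoted}(2).

Let $j=1$. Then \eqref{stab} and \eqref{Du} hold for all nonzero $u\in U$. Suppose that $M\unlhd H$ is reducible on $U$. By Clifford's theorem, $U=U_1\oplus U_2$ with nonzero $M$-submodules $U_i$. Choose $0\neq u_i\in U_i$ and put $Q_i=M\cap D_{u_i}$.

For $x\in M$, the stabilizer of $u_1+u_2^x$ in $M$ is $M_{u_1}\cap(M_{u_2})^x$. Let $T$ be a Sylow $p$-subgroup of it. Then $\nu(M:T)\leq t$ by \eqref{stab}. As $T$ normalizes $Q_1$ and $Q_2^x$, \eqref{Du} shows that $T\cap Q_1$ and $T\cap Q_2^x$ have index at most $p^t$ in $T$. So
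\[
\nu(M:Q_1\cap Q_2^x)\leq3t\quad\text{for all }x\in M.
\]
Thus a Sylow $p$-subgroup of $M$ containing $Q_1$ meets each of its conjugates in a subgroup of index at most $p^{3t}$. Since $\OO_p(M)=1$, Theorem \ref{quoted}(3) gives $\nu(M)\leq6t$.

The action of $H/K$ on $U$ therefore satisfies the hypotheses of Theorem \ref{linear} with parameter $6t$. As $H$ is $p$-solvable, $\nu(H:K)=O(k)$.
\end{proof}

\subsection{Non-$p$-solvable $\Hk$-groups}

\begin{thm}\label{nonsol}
Let $G$ be a non-$p$-solvable $\Hk$-group with $\OO_{p'}(G)=1$. Then {\rm(1)} or {\rm(2)} of Theorem \ref{A} holds with $t=O(k)$.
\end{thm}

\begin{proof}
Let $R$ be the largest $p$-solvable normal subgroup of $G$, and let $A\leq\OO_p(G)$ be given by Lemma \ref{basic}(3). Theorem \ref{psol} gives $\nu(R:A)=O(k)$.

The socle of $G/R$ is self-centralizing, and is a product $S_1\times\dots\times S_m$ as in Lemma \ref{product}. Put $S=S_1$. If $\nu(S)=O(k)$, then $\nu(G:R)=O(k)$ by that lemma and \eqref{aut}, and (1) holds. So we may assume that $\nu(S)/k$ exceeds any given absolute constant. Then $S\in\Lp$ by Proposition \ref{simple}. Also $\nu(S)>\nu(S_i)$ for $i\geq2$, so $S=M/R$ for some $M\unlhd G$. The centralizer of $S$ in $G/R$ embeds in $\Aut(S_2\times\dots\times S_m)$. Hence Lemmas \ref{product} and \ref{almost} give $\nu(G:M)=O(k)$.

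Let $L$ be the smallest normal subgroup of $M$ with $p$-solvable quotient. Then $L\unlhd G$ and $M=LR$, so
\[
\nu(G:LA)=O(k).
\]
Put $R_0=R\cap L$ and $Q=\OO_p(L)$. The group $L$ has no nontrivial $p$-solvable quotient. So it is perfect, and each of its proper normal subgroups lies in $R_0$. We have $\CC_{R_0}(Q)\leq Q$ by the Hall--Higman lemma, and $\nu(R_0:Q)=O(k)$ by Theorem \ref{psol}.

\medskip
\emph{Claim 1.} If $W$ is a noncentral chief factor of $L$ inside $Q$, then $L/\CC_L(W)\cong\SL_2(q)$ with $q=p^f$, and $W$ is the natural module.

Put $H=L/\CC_L(W)$, so that $S$ is a quotient of $H$. In types (a) and (b), $H$ contains an element of order $p^{\nu(S)-1}$. In type (c), $|H|$ is divisible by a primitive prime divisor of $p^{2f}-1$. In all cases $\dim W\geq\nu(S)>k$.

Apply Lemma \ref{basic}(1) in the quotient of $L$ in which $W$ is minimal normal. It shows that all orbit lengths of $H$ on $\Irr(W)$ have valuation at most $k$. Every proper normal subgroup of $H$ has order of valuation at most $\nu(R_0:Q)$. So Theorem \ref{linear} applies with parameter $O(k)$. As $\nu(S)/k$ is large, its second conclusion holds. The normal subgroup $\SL_2(q)$ is not $p$-solvable, so it equals $H$. The natural module is self-dual, and the claim follows.

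\medskip
\emph{Claim 2.} $L\in\Lp$ and $Q\leq A$.

Suppose that all chief factors of $L$ inside $Q$ are central. Then $L/\CC_L(Q)$ is a $p$-group, so $Q\leq\ZZ(L)$ and $R_0=Q$. Thus $L$ is a perfect central extension of $S$ by a $p$-group. Since $\nu(S)$ is large, the Schur multipliers \cite[Section 6.1]{gls} leave only $L\cong S$, or $p=2$ and $L\cong\SL_2(r)$. In both cases $Q\leq\ZZ(\OO_p(G))\leq A$.

Otherwise $S\cong\PSL_2(q)$ by Claim 1. Let $C$ be the intersection of the centralizers in $L$ of the chief factors inside $Q$. Then $C\leq R_0$ and $C/\CC_C(Q)$ is a $p$-group, so $C=Q$. By Claim 1, $R_0/Q$ is central in $L/Q$, and $L/Q$ maps onto $\SL_2(q)$. As $f$ is large, $\SL_2(q)$ is the universal cover of $S$. Hence $L/Q\cong\SL_2(q)$ and $Q=[Q,L]$.

The group $Q/(Q\cap A)$ has order at most $p^{8k}<q^2$, so its $L$-chief factors are central. Since $Q=[Q,L]$, we obtain $Q\leq A$. Now $L/Q$ acts on $U=\Irr(Q)$ with no nontrivial fixed point. Each minimal submodule of $U$ has order $q^2>p^k$. By Lemma \ref{basic}(1), all orbit lengths on $U$ have valuation at most $k$. Lemma \ref{sl2} shows that $U$, and hence $Q$, is the natural module. So $L$ has type (d).

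\medskip
\emph{Claim 3.} The conjugates of each $\lambda\in\Irr(A/[A,L])$ generate a group of order at most $p^k$.

Use bars for images modulo $[A,L]$, so that $\bar L\bar A$ is a central product. There is $\theta\in\Irr(\bar L)$ with $\nu(\theta)>k$ lying over $\lambda_{\bar A\cap\bar L}$. Indeed, if this restriction is trivial, apply Theorem \ref{quoted}(1) to $S$. If not, then $L\cong\SL_2(r)$, and a faithful character of degree $r-1$ or $r+1$ will do. Any $\chi\in\Irr(G)$ over the character $\theta\lambda$ of $\bar L\bar A$ lies over $\lambda$ and has $\nu(\chi)>k$. The claim follows from Lemma \ref{basic}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The first assertion follows from Theorem \ref{psol} and Lemma \ref{basic}(3) if $G$ is $p$-solvable, and from Theorem \ref{nonsol} otherwise.

For the converse, let $\chi\in\Irr(G)$. In case (1), It\^o's theorem gives $\nu(\chi)\leq t$. Assume (2), and let $\lambda$ be a linear constituent of $\chi_A$.

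Suppose that $[A,L]\leq\ker(\chi)$. Put $\bar L=L/[A,L]$, and let $\theta\in\Irr(\bar L)$ lie under $\chi$. The constituents of $\chi_{LA}$ have degree $\theta(1)$, so $\nu(\chi)\leq\nu(\theta)+t$. Moreover,
\[
\nu(G:\ker(\chi))\leq\nu(G:LA)+\nu(\bar L)+\nu(A:A\cap\ker(\chi))\leq\nu(\bar L)+2t,
\]
so $\nu(\cod(\chi))\leq d(\theta)+2t$. By Lemma \ref{Lp}(1), either $\nu(\chi)\leq t+2$ or $\nu(\cod(\chi))\leq2t+2$.

Otherwise $L$ has type (d) and $\lambda_V\neq1_V$. The stabilizer of $\lambda_V$ in $L$ is a Sylow $p$-subgroup $P$, and $(AP)'=[V,P]\leq\ker(\lambda)$ by Lemma \ref{Lp}(2). So $AP$ is the inertia group of $\lambda$ in $LA$, and all members of $\Irr(AP|\lambda)$ are linear. The constituents of $\chi_{LA}$ therefore have $p'$-degree, and $\nu(\chi)\leq t$.
\end{proof}

\begin{thebibliography}{AKMY25}
\small

\bibitem[AKMY25]{akmy} K. Aldahleh, A. Kappler, N. Makur and Y. Yang, On groups with square-free gcd of character degree and codegree, arXiv:2507.03100.

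\bibitem[BA21]{ba21} R. Bahramian and N. Ahanjideh, $p$-parts of co-degrees of irreducible characters, \emph{C. R. Math.} {\bf 359} (2021), 79--83.

\bibitem[Bla85]{blau} H.I. Blau, On trivial intersection of cyclic Sylow subgroups, \emph{Proc. Amer. Math. Soc.} {\bf 94} (1985), 572--576.

\bibitem[Car85]{carter} R.W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem[Cas10]{casolo} C. Casolo, Some linear actions of finite groups with $q'$-orbits, \emph{J. Group Theory} {\bf 13} (2010), 503--534.

\bibitem[Che26]{chen26} K. Chen, Fitting height and divisibility between character degrees and codegrees, arXiv:2612.48334.

\bibitem[GL99]{gagola99} S.M. Gagola and M.L. Lewis, A character theoretic condition characterizing nilpotent groups, \emph{Comm. Algebra} {\bf 27} (1999), 1053--1056.

\bibitem[GLP+16]{giudici16} M. Giudici, M.W. Liebeck, C.E. Praeger, J. Saxl and P.H. Tiep, Arithmetic results on orbits of linear groups, \emph{Trans. Amer. Math. Soc.} {\bf 368} (2016), 2415--2467.

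\bibitem[GLS98]{gls} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, American Mathematical Society, 1998.

\bibitem[GO96]{go} A. Granville and K. Ono, Defect zero $p$-blocks for finite simple groups, \emph{Trans. Amer. Math. Soc.} {\bf 348} (1996), 331--347.

\bibitem[HM16]{hm} Z. Halasi and A. Mar\'oti, The minimal base size for a $p$-solvable linear group, \emph{Proc. Amer. Math. Soc.} {\bf 144} (2016), 3231--3242.

\bibitem[Hup67]{huppert} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem[Isa71]{isaacs71} I.M. Isaacs, The $p$-parts of character degrees in $p$-solvable groups, \emph{Pacific J. Math.} {\bf 36} (1971), 677--691.

\bibitem[Isa76]{isaacs76} I.M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem[Isa08]{isaacs08} I.M. Isaacs, \emph{Finite Group Theory}, American Mathematical Society, 2008.

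\bibitem[LS74]{ls} V. Landazuri and G.M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, \emph{J. Algebra} {\bf 32} (1974), 418--443.

\bibitem[LNTT15]{lntt} M.L. Lewis, G. Navarro, P.H. Tiep and H.P. Tong-Viet, $p$-parts of character degrees, \emph{J. London Math. Soc.} {\bf 92} (2015), 483--497.

\bibitem[LQ16]{liang16} D. Liang and G. Qian, Finite groups with coprime character degrees and codegrees, \emph{J. Group Theory} {\bf 19} (2016), 763--776.

\bibitem[MW93]{mw} O. Manz and T.R. Wolf, \emph{Representations of Solvable Groups}, Cambridge University Press, 1993.

\bibitem[Mic86]{michler} G.O. Michler, A finite simple group of Lie type has $p$-blocks with different defects, $p\neq2$, \emph{J. Algebra} {\bf 104} (1986), 220--230.

\bibitem[MR21]{mr} A. Moret\'o and N. Rizo, Kernels of $p'$-degree irreducible characters, arXiv:2105.05147.

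\bibitem[Qia12]{qian12} G. Qian, A character theoretic criterion for a $p$-closed group, \emph{Israel J. Math.} {\bf 190} (2012), 401--412.

\bibitem[QWW07]{qian07} G. Qian, Y. Wang and H. Wei, Co-degrees of irreducible characters in finite groups, \emph{J. Algebra} {\bf 312} (2007), 946--955.

\bibitem[QZ24]{qz} G. Qian and Y. Zeng, Finite groups in which every irreducible character has either $p'$-degree or $p'$-codegree, arXiv preprint, 2024.

\bibitem[Sch85]{schmid} P. Schmid, Rational matrix groups of a special type, \emph{Linear Algebra Appl.} {\bf 71} (1985), 289--293.

\bibitem[Ser97]{seress} \'A. Seress, Primitive groups with no regular orbits on the set of subsets, \emph{Bull. London Math. Soc.} {\bf 29} (1997), 697--704.

\bibitem[SF73]{sf} W.A. Simpson and J.S. Frame, The character tables for $\SL(3,q)$, $\mathrm{SU}(3,q^2)$, $\PSL(3,q)$, $\PSU(3,q^2)$, \emph{Canad. J. Math.} {\bf 25} (1973), 486--494.

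\bibitem[Spr74]{springer} T.A. Springer, Regular elements of finite reflection groups, \emph{Invent. Math.} {\bf 25} (1974), 159--198.

\bibitem[YQ18]{yq} Y. Yang and G. Qian, On $p$-parts of character degrees and conjugacy class sizes of finite groups, \emph{Adv. Math.} {\bf 328} (2018), 356--366.

\bibitem[Zen96]{zenkov} V.I. Zenkov, Intersections of nilpotent subgroups in finite groups, \emph{Fundam. Prikl. Mat.} {\bf 2} (1996), 1--92.

\end{thebibliography}
\end{document}
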